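\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{\Large\bf Minimal asymmetric cyclic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there are only finitely many minimal asymmetric cyclic ternary relations. In this respect oriented triple systems behave like graphs and unlike $3$-uniform hypergraphs. For $k=4$ and every $k\ge 6$ we show that there are infinitely many minimal asymmetric cyclic $k$-ary relations. This answers a problem of Jiang and Ne\v{s}et\v{r}il for every arity except $5$.

For every arity $k\ge3$ other than $5$, we also determine the multiplicities and the edge symmetry groups that admit only finitely many minimal asymmetric relations.

\bigskip
\noindent{\bf Keywords:} asymmetric relations, cyclic relations, oriented hypergraphs, automorphism.
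\end{abstract}

\section{Introduction}

A \emph{$k$-ary relation} on a vertex set $V$ is a set of $k$-tuples of distinct vertices. A $k$-set that carries a tuple is an \emph{edge}. The relation has \emph{multiplicity} $m$ if each edge carries exactly $m$ tuples. It is \emph{cyclic} if the tuples on each edge are the $k$ rotations of one tuple. A relation is \emph{asymmetric} if the identity is its only automorphism, and \emph{symmetric} otherwise. A finite asymmetric relation with at least two vertices is \emph{minimal asymmetric} if all its proper induced subrelations with at least two vertices are symmetric.

Almost all graphs are asymmetric \cite{ER}. Nevertheless, Ne\v{s}et\v{r}il conjectured in 1988 that only finitely many are minimal. After the work in \cite{Sab,NS}, this was proved by Schweitzer and Schweitzer.

\begin{theorem}[\cite{SS}]\label{thm:SS}
Up to isomorphism, the number of minimal asymmetric graphs is $18$.
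\end{theorem}

Jiang and Ne\v{s}et\v{r}il \cite{JN} showed that finiteness fails for $k$-uniform hypergraphs whenever $k\ge3$. Bohnert and Winter \cite{BW} showed that it fails even for linear hypergraphs of maximum degree two. Jiang and Ne\v{s}et\v{r}il asked for which multiplicities finiteness survives. Their Problem~2 asks whether it survives for cyclic relations, and they single out $k=3$ as an unclear case. Our main result extends the finiteness in Theorem~\ref{thm:SS} to this case.

\begin{theorem}\label{main1}
Up to isomorphism, there are only finitely many minimal asymmetric cyclic ternary relations.
\end{theorem}

For larger arities the answer changes.

\begin{theorem}\label{main2}
If $k=4$ or $k\ge6$, then there are infinitely many minimal asymmetric cyclic $k$-ary relations.
\end{theorem}

Theorem~\ref{main2} is a special case of the next result. Let $P\le S_k$ act on tuples by permuting positions. A \emph{$P$-relation} is a relation in which the tuples on each edge form one $P$-orbit. Hypergraphs correspond to $P=S_k$, and cyclic relations to the group generated by a $k$-cycle. If $P$ is trivial, then the single edge is the only minimal asymmetric $P$-relation.

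\begin{theorem}\label{main3}
Let $k\ge3$ and let $P\le S_k$ be non-trivial, with $(k,|P|)\notin\{(3,3),(5,5)\}$. Then there are infinitely many minimal asymmetric $P$-relations.
\end{theorem}

It was suggested in \cite{JN} that every multiplicity from $2$ to $k!-2$ might give infinitely many examples. The answer turns out to be arithmetic.

\begin{theorem}\label{main4}
Let $k\ge3$, $1\le m\le k!$ and $d=\gcd(m,k!)$, and suppose that $(k,d)\ne(5,5)$. The number of minimal asymmetric $k$-ary relations of multiplicity $m$ is finite if and only if $d=1$ or $k=m=3$.
\end{theorem}

Theorem~\ref{main1} is proved in Section~\ref{sec:finite}. We pass from a sequence of minimal asymmetric relations to an infinite limit, find one of three patterns in it, and show that each pattern forces an automorphism. Modules are used as in \cite{Sab,SS}. The search for patterns is in the spirit of the unavoidable subgraphs of large prime graphs \cite{CKOS}. Theorems~\ref{main3} and~\ref{main4} are proved in Section~\ref{sec:infinite} by explicit constructions. Section~\ref{sec:open} lists what remains open.

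\section{The proof of Theorem \ref{main1}}\label{sec:finite}

In this section all relations are cyclic and ternary, and a vertex set is identified with the relation it induces. Put $[abc]=1$ if $(a,b,c)$ is a tuple, $[abc]=-1$ if $(b,a,c)$ is a tuple, and $[abc]=0$ otherwise. Negating all these values does not change any automorphism group.

The \emph{link} of $a$ is the oriented graph with an arc $u\to v$ whenever $[auv]=1$. The \emph{degree} of $a$ is the number of edges containing it. Two vertices are \emph{linked} if they lie in a common edge. Distances and connectivity refer to the graph of linked pairs. A vertex $u$ is a \emph{page} of the pair $ab$ if $[abu]\ne0$.

Two vertices are \emph{twins} in a set if their transposition is an automorphism of that set. Twins lie in no common edge of the set. We call $u,u'$ \emph{twins over $ab$} if
\[
[abu]=[abu']\ne0\qquad\text{and}\qquad [auu']=[buu']=0 .
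\]
A $4$-set of this form, or one without edges, is \emph{flat}.

We often use two observations. An automorphism that preserves an edge and fixes one of its vertices fixes all three. A set is asymmetric if it has a vertex that is fixed by all automorphisms and has an asymmetric link.

Let $C_n$ be the relation on $\{1,\dots,n\}$ with $[ijl]=1$ for all $i<j<l$. For odd $n$, define $T_n$ by keeping only those edges for which $j-i$ and $l-j$ are both odd. (The underlying hypergraphs appear in \cite{FF}.) Rotation modulo $n$ is an automorphism of both. The edges of $T_5$ are its five cyclically consecutive triples. Its $4$-subsets are flat, and its only automorphisms are the rotations.

We need names for five more relations.
\begin{itemize}
\item A \emph{bowtie} has five vertices and two edges, which share one vertex.
\item A \emph{nest} has five vertices and four edges: a \emph{base} $T$, and the edges $abt$ with $[abt]=1$ for $t\in T$.
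\item A \emph{kite} has six vertices and edges $abu$, $abu'$, $uww'$, oriented arbitrarily.
\item A \emph{loose path} has seven vertices and edges $123$, $345$, $567$, oriented arbitrarily.
\item A \emph{doubled $T_5$} arises from $T_5$ by adding a twin $u'$ of a vertex $u$ and then making the other four vertices pages of $uu'$, with arbitrary orientations.
\end{itemize}

\subsection{Small sets}

\begin{lemma}\label{lem:small}
Kites, loose paths and doubled $T_5$'s are asymmetric. So is a $4$-set with exactly three edges whose common vertex has a transitive link.
\end{lemma}

\begin{proof}
In a kite, $abu$ is the only edge meeting both others, so all edges are preserved and $u$ is fixed. In a loose path, the middle edge is preserved and its vertex of degree one is fixed. In a doubled $T_5$, the vertices $u,u'$ have degree $7$ and the others have degree at most $6$. An automorphism therefore induces an automorphism of $T_5$ with a fixed point. So it fixes the other four vertices, and then also $u,u'$. In the last case the common vertex is fixed and its link is asymmetric.
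\end{proof}

For the rest of this subsection we work in a relation in which all sets of $2$ to $7$ vertices are symmetric. By Lemma~\ref{lem:small},
\begin{equation}\label{eq:tt}
\text{every transitive triangle in a link is an edge.}
\end{equation}
In particular, if $[abu]=[abu']\ne0$, then $[auu']$ and $[buu']$ are both zero or both non-zero.

\begin{lemma}\label{lem:five}
Let $S$ be a set of five vertices.
\begin{itemize}
\item[(a)] Let $S=\{a,b,u,u',w\}$, where $u,u'$ are twins over $ab$ but not in $S$. Put $N(x)=\{t\in\{a,b\}:[xtw]\ne0\}$. Then $[uu'w]\ne0$, the sets $N(u),N(u')$ are disjoint, and one of the following holds:
\begin{itemize}
\item both sets are empty, and $S$ is a nest with base $uu'w$;
\item both are non-empty, and $S\cong T_5$;
\item exactly one is empty, and $[abw]\ne0$ if and only if the other is $\{a,b\}$.
\end{itemize}
\item[(b)] If $txy$ is the only edge of $S$ containing $t$, then every edge of $S$ contains $x$ and $y$, or $S$ is a bowtie.
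\item[(c)] If some link in $S$ consists of two disjoint arcs $x\to y$ and $x'\to y'$, then $(xx')(yy')$ is an automorphism of $S$, or $S$ is a nest.
\item[(d)] Let $S=T\cup\{v,w\}$, where $T$ is the only edge in $T\cup\{v\}$. Suppose that the set $Q\subseteq T$ of pages of $vw$ is non-empty. Then $w$ forms at most one edge with two vertices of $T$. If it forms none, then $|Q|=1$, or $Q=T$ and $S$ is a nest. If it forms one, then $|Q|=2$ and $Q$ contains the vertex of $T$ outside that edge.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $S$ has twins. In (a), the twins must be $w$ and another vertex, and then $u,u'$ are twins in $S$ as well. The link in (c) rules out twins. In (d), $w$ must be a twin of another vertex, which gives $Q=\emptyset$. So only (b) can apply. There neither $x$ nor $y$ has a twin, and it follows that every edge contains $x$ and $y$.

Now suppose that $S$ has no twins. It has an automorphism that is a $5$-cycle, a $3$-cycle or a double transposition.

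\emph{A $5$-cycle.} Identify $S$ with $\mathbb Z_5$. The relation is determined by $(\alpha,\beta)=([012],[013])$, and multiplication by $2$ replaces this pair by $(\beta,-\alpha)$. Hence $S$ is $C_5$ or $T_5$. None of the hypotheses holds in $C_5$. In $T_5$ only that of (a) holds, and it gives the second outcome.

\emph{A $3$-cycle $(123)$ fixing $e,f$.} Put $\alpha=[e12]$, $\beta=[f12]$ and $\delta=[ef1]$. Suppose that $\delta\ne0$. By \eqref{eq:tt}, either $\alpha\beta\ne0$ and no hypothesis holds, or $\alpha=\beta=0$ and $S$ is a nest. The lemma holds for a nest. Suppose that $\delta=0$. Then $\alpha\ne\beta$, so no $4$-set with an edge is flat. No vertex has degree one, and no vertex of degree two is linked to all the others. If a $4$-set has exactly one edge, then its fourth vertex is isolated in $S$. So no hypothesis holds.

\emph{A double transposition $(12)(34)$ fixing $e$.} Here $[e12]=[e34]=0$. Put
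\[
p=[e13]=[e24],\quad q=[e14]=[e23],\quad r=[132]=[241],\quad s=[134]=[243].
\]
The set $\{1,2,3,4\}$ has $0$, $2$ or $4$ edges, and it is flat only if it has none. If $p=q=0$, then only (b) can apply, and it holds. If $p=q\ne0$, then \eqref{eq:tt} gives $r=s=0$, so $S$ has twins. If $p=-q\ne0$, then the link of $e$ is a directed $4$-cycle and no hypothesis holds.

After renaming, the remaining case is $p=1$, $q=0$. There is a vertex of degree one only if $r=s=0$, and then $S$ is a bowtie. Only $e$ has a link as in (c). The $4$-set in (a) or (d) is, up to the automorphism, $\{e,1,3,2\}$ or $\{e,1,3,4\}$.

Consider $\{e,1,3,2\}$, so that $w=4$. In (a) we have $r=1$, and $e,2$ are twins over $13$. Then $N(e)=\emptyset$ and $1\in N(2)$, and each of $3\in N(2)$ and $[134]\ne0$ is equivalent to $s\ne0$. In (d) we have $r=0$, $T=\{e,1,3\}$ and $v=2$. Then $e\in Q$ and $1\notin Q$, and each of $3\in Q$ and $[134]\ne0$ is equivalent to $s\neq 0$. The set $\{e,1,3,4\}$ is treated in the same way, with $r$ and $s$ exchanged.
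\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that there is no nest. Let $u,u'$ be twins over $ab$, and let $w,w'\notin\{u,u'\}$ satisfy $[uu'w]=[uu'w']=0$ and $[ww'u]\ne[ww'u']$. Then these six vertices are distinct, and their edges are exactly $abu$, $abu'$, $ww'u$ and $ww'u'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:five}(a), $u,u'$ remain twins when one of $w,w'$ is added to $\{a,b,u,u'\}$. So $D=\{a,b,w,w'\}$ has four elements. If $[awu]\ne0$, then $u,u'$ are twins over $aw$ and remain twins when $w'$ is added, a contradiction. Arguing likewise for the other pairs, we see that the links of $u,u'$ on $D$ have arcs only on $ab$ and $ww'$.

We may assume that $[abu]=[ww'u]=1$. By Lemma~\ref{lem:five}(c), $(aw)(bw')$ is an automorphism of $D$. If $[ww'u']=0$, then this and Lemma~\ref{lem:five}(b) show that $D$ has no edge, and we have a kite. So $[ww'u']=-1$, and $(aw')(bw)$ is also an automorphism of $D$. Hence $D$ has no edges or four edges.

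Suppose that it has four. Every automorphism of the six vertices preserves $\{u,u'\}$, by degrees. It therefore preserves $\{a,b\}$, the pair on which $u$ and $u'$ have equal non-zero values, and fixes $a$ and $b$. The edges $aww'$ and $ww'u$ now show that it is the identity, a contradiction.
\end{proof}

\begin{lemma}\label{lem:min}
A minimal asymmetric relation with more than seven vertices contains no nest, is connected, and has diameter at most $3$.
\end{lemma}

\begin{proof}
Call $M$ a \emph{module} if no edge has exactly two vertices in $M$ and, for all $w,w'\notin M$, the value $[mww']$ does not depend on $m\in M$. Automorphisms of a module extend by the identity. So no proper subset with at least two vertices is a module. In particular, the relation is connected.

\emph{Nests.} Suppose that a base and vertices $a,b$ form a nest. Extend the base to a maximal connected set $M$ with $[abm]=1$ and $[amm']=[bmm']=0$ for all $m,m'\in M$.

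Let $w\notin M\cup\{a,b\}$. We claim that $h_w(m)=([amw],[bmw])$ is constant on $M$. Otherwise it is non-constant on an edge $T\subseteq M$. By Lemma~\ref{lem:five}(a), $w$ then forms at least two edges with pairs from $T$. This contradicts Lemma~\ref{lem:five}(d) with $v=a$ or $v=b$. If now $[mm'w]\ne0$ for some $m,m'\in M$, then $\{a,b,m,m',w\}$ is a nest by Lemma~\ref{lem:five}(a), so $h_w=0$ and $w$ could be added to $M$. Thus no edge has exactly two vertices in $M$.

Since $M$ is not a module, there are $w,w'\notin M$ such that $[mww']$ is non-constant on an edge $T\subseteq M$. By the claim, $w,w'\notin\{a,b\}$. By Lemma~\ref{lem:five}(d), $ww'$ has exactly one page $t$ in $T$. Let $\sigma$ be a non-trivial automorphism of $T\cup\{a,b,w,w'\}$. In this set, $T$ shares no pair with another edge, and the only other edge that can have this property is $tww'$. If $\sigma(T)=T$, then $\sigma$ preserves $\{w,w'\}$ and fixes $t$, so it is the identity. Hence $\sigma$ exchanges $T$ and $tww'$ and fixes $t,a,b$. Then $tww'$ and $a,b$ form a nest, so $w,w'$ could be added to $M$, a contradiction.

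\emph{Diameter.} A \emph{route} is a shortest path $v_0\dots v_l$ with $l\ge3$, together with edges $E_i=v_iv_{i+1}t_i$. We first show that $t_i\ne t_{i+1}$ in every route. Otherwise we may assume that $l=3$ and $t_0=t_1$. Then $E_0\cup E_1\cup E_2$ has six vertices, and $v_0,v_3$ have degree one in it. Lemma~\ref{lem:five}(b), applied after deleting $v_3$ and after deleting $v_0$, shows that it is a kite.

Now suppose that there is a route with $l=4$. By the previous paragraph, $E_{i+1}$ is the only edge in $E_{i+1}\cup\{v_i\}$. Apply Lemma~\ref{lem:five}(d) with $v=v_i$ and $w=t_i$, noting that $v_{i+2}\notin Q$. Its last outcome gives edges $v_it_iy$ and $t_iyv_{i+2}$ for some $y$, and hence a forbidden route. So $E_i\cup E_{i+1}$ is a bowtie.

The set $E_0\cup E_1\cup E_2$ is not a loose path, so it has a further edge. By distances, this edge consists of $t_0,t_2$ and one of $v_1,v_2,t_1$. The first two choices give forbidden routes. So $t_0t_1t_2$ is an edge, and likewise $t_1t_2t_3$ is an edge. These two edges give a forbidden route along $v_0t_0t_2t_3v_4$.
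\end{proof}

We also need two facts about graphs. A \emph{zigzag} is the oriented path $x'\to y\leftarrow x\to y'$, and $P_n$ is the path on $n$ vertices.

\begin{lemma}\label{lem:graphs}
\begin{itemize}
\item[(a)] Suppose that an oriented graph has no induced directed $P_3$, transitive triangle or zigzag. Then two non-adjacent vertices with a common neighbour have the same in-neighbours and the same out-neighbours.
\item[(b)] Suppose that a bipartite graph has no induced $P_6$ or $P_4+K_2$, and that no two vertices on one side have the same neighbours. Then exchanging the two edges of an induced $2K_2$, with sides preserved, is an automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Up to reversing all arcs, we have $u\to v\leftarrow u'$. If $w\to u$, then $v\to w$, and so $w\to u'$. If $u\to w\ne v$, then $v,w$ are non-adjacent. So $u',w$ are adjacent, and the arc must be $u'\to w$.

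(b) Let the edges be $uv$ and $u'v'$, with $u,u'$ on one side. If the exchange fails, we may assume that some $u^*\ne u$ is adjacent to $v$ but not to $v'$. Some $w$ is adjacent to exactly one of $u,u^*$. These six vertices induce $P_6$ or $P_4+K_2$.
\end{proof}

\subsection{Passing to a limit}

Suppose that Theorem~\ref{main1} fails, and let $G_1,G_2,\dots$ be minimal asymmetric relations of increasing size. By compactness there is a countably infinite relation $G$ satisfying every first-order sentence that holds in all but finitely many $G_n$. It has the following properties.
\begin{itemize}
\item Every finite set with at least two vertices is symmetric.
\item $G$ contains no nest, is connected, and has diameter at most $3$.
\item $G$ has no \emph{finitary automorphism}, meaning a non-trivial automorphism that moves finitely many vertices. In particular, $G$ has no twins.
\item Every first-order sentence true in $G$ holds in infinitely many $G_n$.
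\end{itemize}

By Ramsey's theorem and diagonalization, any infinite sequence of tuples of fixed length can be thinned to be \emph{indiscernible} in the following sense. The value of $[\,\cdot\,]$ on entries of the sequence depends only on their coordinates and the relative order of their indices. The same holds when some arguments are fixed vertices, provided that the indices are large enough. We always thin in this way.

The letters $\xi,\eta$ denote \emph{late} entries, whose indices are large enough for all the other vertices under discussion. Their subscripts record only the relative order of the indices.

\begin{lemma}\label{lem:patterns}
After negating $[\,\cdot\,]$ if necessary, $G$ contains one of the following.
\begin{itemize}
\item[(C)] Vertices $s_1,s_2,\dots$ with $[s_is_js_l]=1$ for all $i<j<l$.
\item[(T)] Vertices $s_1,s_2,\dots$ such that, for $i<j<l$, the value $[s_is_js_l]$ is $1$ if $j-i$ and $l-j$ are odd, and $0$ otherwise.
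\item[(M)] A vertex whose link contains an infinite induced matching.
\end{itemize}
Moreover, suppose that neither (C) nor (T) occurs with either sign. Let $(x_i,y_i)$ be indiscernible, with the $x_i$ distinct and the $y_i$ distinct. Then no edge consists of entries with three different indices, and $[z\xi_1\xi_2]=[z\eta_1\eta_2]=0$ for every vertex $z$, where $\xi,\eta$ stand for late $x_i,y_i$.
\end{lemma}

\begin{proof}
Assume that (C) and (T) do not occur. We begin with the last statement. The $x_i$ span no edge, and neither do the $y_i$. By \eqref{eq:tt}, we have $[tx_ix_j]=[ty_iy_j]=0$ when $t$ is fixed and $i,j$ are large. The same holds when $t$ is an entry whose index lies outside $[i,j]$.

Suppose that $[x_0y_1x_2]\ne0$. Then $y_1,y_3$ are twins over $x_0x_4$, and Lemma~\ref{lem:five}(a) with $w=x_2$ gives a $T_5$. Its $4$-subsets are flat, so $[y_1x_2y_3]=[x_0y_1x_2]$. Hence $x_0,y_1,x_2,y_3,\dots$ gives (T), a contradiction. In the same way $[y_0x_1y_2]=0$.

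We now find (M). Since the diameter is finite, some vertex $a$ has infinite degree. If its link is locally finite, we are done. Otherwise there are a vertex $b$ and an infinite set $Z$ on which $[abv]$ is constant and non-zero. By Ramsey's theorem and \eqref{eq:tt}, we may assume that $Z$ spans no edge and that its members are pairwise twins over $ab$. We may also assume that either no two or every two of them are linked in $G$.

Suppose that no two are linked. By Lemma~\ref{lem:pair}, their links all have the same underlying graph. By Lemma~\ref{lem:five}(a), any two of these links are equal or opposite on each component. Since $G$ has no twins, infinitely many components contain an arc. This gives (M).

Suppose that every two are linked. Each $w\notin Z\cup\{a,b\}$ splits $Z$ into finitely many classes according to $([avw],[bvw])$. By Lemma~\ref{lem:five}(a), $[vv'w]\ne0$ exactly when $v,v'$ lie in different classes. Choose $y_0$ that gives at least two classes, an infinite class $Z_1$, and $x_0\in Z\setminus Z_1$. Continue inside $Z_1$, and so on. We obtain $[x_iy_ix_j]\ne0$ for all $j>i$, and the $y_i$ are distinct. After thinning, the first part gives $[x_0y_ix_j]=0$ for $0<i<j$. So $x_0,x_j$ lie in the same class of $y_i$, and $[x_0x_iy_i]\ne0$. By the first part again, the pairs $x_iy_i$ with $i>0$ form an induced matching in the link of $x_0$.
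\end{proof}

We now exclude the three patterns in turn.

\subsection{Patterns (C) and (T)}

\begin{lemma}\label{lem:C}
Pattern (C) does not occur.
\end{lemma}

\begin{proof}
Let $\xi$ denote a late $s_i$, and put $U=\{u:[u\xi_1\xi_2]\ne0\}$. If $[u\xi_1\xi_2]=-1$, then $\{\xi_1,\dots,\xi_4\}$ is the only $C_4$ in $\{u,\xi_1,\dots,\xi_4\}$. This set is then asymmetric, as $u$ is fixed and has a transitive link. So $[u\xi_1\xi_2]=1$ on $U$.

We show that $U$ is the whole vertex set. Let $u,u'\in U$ and $z,z'\notin U$. Lemma~\ref{lem:five}(d) with $v=z$ and $T=\xi_1\xi_2\xi_3$ gives $[zu\xi]=[zz'\xi]=0$. With $T=u\xi_1\xi_2$ it then gives $[zuu']=0$. Suppose that $[zz'u]\ne0$. In $\{u,z,z',\xi_1,\xi_2,\xi_3\}$, only $u$ is linked to all other vertices. Its link is a transitive triangle plus a disjoint arc, so the set is asymmetric. Thus no edge meets both $U$ and its complement, and connectivity gives the assertion.

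Define an oriented graph $L$ by $u\to v$ if $[uv\xi]=1$. Suppose that $u,v$ are non-adjacent, so that they are twins over $\xi_1\xi_2$. If $[uvw]\ne0$, then by Lemma~\ref{lem:five}(a) the vertex $w$ is adjacent to exactly one of them, say $u$. In $\{u,v,w,\xi_1,\xi_2,\xi_3\}$ only $v$ has degree $4$, and its link is again asymmetric. So $u,v$ are not linked. Since every fixed vertex is a page of $\xi_1\xi_2$, Lemma~\ref{lem:pair} shows that they are twins in $G$, a contradiction. Therefore $L$ is a tournament, and every $4$-set with at least two late vertices is a $C_4$.

Let $u\to v\to w$ and $u\to w$. Then $[uvw]\neq0$ by \eqref{eq:tt}. Suppose that $[uvw]=-1$. In $\{u,v,w,\xi_1,\xi_2\}$, the two $4$-sets containing $u,v,w$ are the only ones that are not a $C_4$. So every automorphism preserves $\{\xi_1,\xi_2\}$, hence fixes $\xi_1$, and hence is trivial. Thus $[uvw]=1$.

Suppose that $L$ has a strongly connected $4$-vertex subtournament. It is asymmetric and has exactly two directed triangles, which cover its vertices. Add $\xi_1,\xi_2,\xi_3$, and count the $4$-sets that are not a $C_4$. Each $\xi_i$ lies in two of them, and each other vertex in at least three. So an automorphism preserves $\{\xi_1,\xi_2,\xi_3\}$. The other vertices all have the same transitive link on this set, so the automorphism fixes each $\xi_i$ and is trivial. This is a contradiction.

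Consequently, each vertex outside a directed triangle of $L$ beats all or none of its vertices, and no other directed triangle meets it. Rotating such a triangle would be a finitary automorphism of $G$. So $L$ is transitive, and every $4$-set of $G$ is a $C_4$. The same holds in some large $G_n$. The link of a vertex of $G_n$ is then a linear order which shows that $G_n\cong C_m$ for some $m$. But $C_m$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:T}
Pattern (T) does not occur.
\end{lemma}

\begin{proof}
Thin the sequence of pairs $(s_{2i-1},s_{2i})$. Let $\xi$ and $\eta$ denote late first and second entries, always taken from different pairs. The two kinds play symmetric roles. For every $z$ we have $[z\xi_1\xi_3]=[z\eta_2\eta_4]=0$ by \eqref{eq:tt}.

If $[z\xi_1\eta_2]\ne0$, then $\eta_2,\eta_4$ are twins over $z\xi_1$, and Lemma~\ref{lem:five}(a) with $w=\xi_3$ gives a $T_5$. It follows that $[z\xi_1\eta_2]=1$ and $[z\eta_2\xi_3]=0$. So the vertex set is partitioned into
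\[
X=\{z:[z\eta_2\xi_3]=1\},\qquad Y=\{z:[z\xi_1\eta_2]=1\}
\]
and a set $I$ on which both values vanish.

For $u,u'\in X$ we have $[uu'\xi]=[uu'\eta]=0$. Otherwise both are non-zero by \eqref{eq:tt}, and $\{u,u',\eta_2,\xi_3,\eta_4,\xi_5\}$ is a doubled $T_5$. The same holds in $Y$.

Let $x\in X$ and $y\in Y$. The vertices $y,\xi_3$ are twins over $\xi_1\eta_2$. Apply Lemma~\ref{lem:five}(a) with $w=x$, for which $N(\xi_3)=\{\eta_2\}$. If $[xy\xi]=0$, the twins persist and $[yx\eta]=1$. Otherwise we get a $T_5$, with $[xy\xi]=1$ and $[yx\eta]=0$. Let $H$ be the bipartite graph of the pairs $xy$ with $[xy\xi]=1$.

We show that $I=\emptyset$. Let $z\in I$, and use Lemma~\ref{lem:five}(d) with $v=z$. Suppose that $u\in X$ and that $zu$ has a late page. Taking $T=\xi_1\eta_2\xi_3$ gives $[zu\xi]\ne0=[zu\eta]$, while $T=\eta_2\xi_3\eta_4$ gives $[zu\eta]\ne0$. So $zu$ has no late page, and likewise for $u\in Y$. Next let $u,u'\in X\cup Y$, and let $T$ be an edge formed by $u$ and two late vertices. The vertex $u'$ forms an edge with two vertices of $T$, so $[zuu']=0$. Finally, for $z'\in I$ the same lemma shows that $zz'$ has no late page. If it had a page $u\in X$, then $\{u,\xi_1,\eta_2,\xi_3,z,z'\}$ would be a kite, and similarly for $Y$. Connectivity now gives $I=\emptyset$.

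Among any three vertices, two lie on the same side of $H$ and are twins over a late pair. By Lemma~\ref{lem:five}(a), adding the third vertex either preserves these twins or gives a $T_5$. So any three vertices form a flat set with $\xi$. This determines $G$:
\begin{equation}\label{eq:H}
\begin{gathered}
\text{the edges of $G$ are the triples $xyz$ that span exactly one edge $xy$ of $H$,}\\
\text{and $[xyz]=1$ when $x\in X$ and $y\in Y$.}
\end{gathered}
\end{equation}

Suppose that $H$ has an induced $P_4+K_2$. On these six vertices, the $4$-sets with four edges are the three copies of $2K_2$. So an automorphism preserves both the $K_2$ and the path. The path is a flat set with two edges, so it cannot be reversed. Hence the six vertices form an asymmetric set. Exchanging the roles of $\xi$ and $\eta$ replaces $H$ by its bipartite complement, so $H$ has no induced $P_6$ either. By \eqref{eq:H}, side-preserving automorphisms of $H$ are automorphisms of $G$. Lemma~\ref{lem:graphs}(b) therefore shows that $H$ has no induced $2K_2$. By \eqref{eq:H}, all $4$-sets of $G$ are flat.

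The same holds in some large $G_n$. Let $a$ be one of its vertices. In the link of $a$, every vertex is a source or a sink, and the edges avoiding $a$ are given by \eqref{eq:H}. The link has no induced $2K_2$. Since $G_n$ has no twins, the link has no isolated vertex and no two equal neighbourhoods. So its vertices can be named $x_1,y_1,\dots,x_m,y_m$ with $x_i\to y_j$ exactly when $i\le j$. This order, followed by $a$, shows that $G_n\cong T_{2m+1}$, which is symmetric.
\end{proof}

\subsection{Pattern (M)}

By Lemmas~\ref{lem:patterns}--\ref{lem:T}, the link of some vertex $a$ contains an indiscernible induced matching $x_iy_i$. Write $\xi,\eta$ for late $x_i,y_i$. They have the same index unless their subscripts differ. We use the last statement of Lemma~\ref{lem:patterns} without further mention. Put
\[
g(z)=[\xi\eta z].
\]
By Lemma~\ref{lem:five}(c), the values $\rho=[x_iy_ix_j]$ and $\tau=[x_iy_iy_j]$ are the same for all $i\ne j$.

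\begin{lemma}\label{lem:M}
We have $\rho=\tau=0$.
\end{lemma}

Suppose not. By exchanging the names $x,y$ and negating if necessary, we may assume that $\rho=1$. We derive a contradiction from four claims.

For every $z$ we have $[z\xi_1\eta_2]=[z\xi_3\eta_2]$. Indeed, if either value is non-zero, then $\xi_1,\xi_3$ are twins over $z\eta_4$ or over $z\eta_0$, and they remain twins when $\eta_2$ is added. Call $z$ \emph{ordinary} if this common value is zero, and \emph{special} otherwise. Let $L$ be the oriented graph on the ordinary vertices with $p\to q$ if $[pq\xi]=1$. The arcs $x_i\to y_i$ form an induced matching in $L$.

\begin{claim}\label{cl:ord}
Let $p\to q$ in $L$. Then $g(p)=1$ and $g(q)=\tau$, and $[pqz]=g(z)$ for every ordinary $z$ adjacent to neither $p$ nor $q$. Also $[uv\eta]=\tau[uv\xi]$ for all ordinary $u,v$.
\end{claim}

\begin{proof}
Put $D=\{p,q,\xi_1,\eta_1\}$. Lemma~\ref{lem:five}(c), applied to the link of $\xi_2$ on $D$, gives $g(p)=1$ and $g(q)=[pq\eta]$. The link of $z$ on $D$ has arcs only on $pq$ and $\xi_1\eta_1$. By Lemma~\ref{lem:five}(b), it has both or neither. If $[pqz]=-g(z)\ne0$, then $z,\xi_2$ are twins over one of these pairs and differ on the other. This contradicts Lemma~\ref{lem:pair}, since $D$ contains an edge. So $[pqz]=g(z)$. Taking a late $y_j$ for $z$ gives $[pq\eta]=\tau$.

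It remains to exclude $[uv\xi]=0\ne[uv\eta]$. If $\tau=0$, then $\eta_1,\eta_2$ are twins over $uv$, and exactly one of them is a page of $\xi_0\xi_1$. This contradicts Lemma~\ref{lem:pair}. If $\tau\ne0$, then Lemma~\ref{lem:five}(c) for the link of $\eta_2$ shows that $u$ or $v$ is a page of $\xi_1\eta_1$. Then $\{\xi_2,\xi_1,\eta_1,u,v\}$ violates Lemma~\ref{lem:five}(b) with $t=\xi_2$.
\end{proof}

\begin{claim}\label{cl:spec}
Let $z$ be special and let $p\to q$ in $L$. Then $\tau=1$ and $[pqz]=g(z)=0$. Moreover, $[zp\xi]=[zq\eta]=0$ and $[zq\xi]\ne0$.
\end{claim}

\begin{proof}
The vertices $\xi_1,\xi_2$ are twins over $z\eta_0$. Apply Lemma~\ref{lem:five}(a) with $w=\eta_1$. Since $z\in N(\xi_2)$, we get $g(z)=0$. Hence $\eta_1,\eta_2$, which are twins over $z\xi_0$, cease to be twins when $\xi_1$ is added. So $\tau\ne0$. The first application now shows that $S=\{z,\eta_0,\xi_1,\eta_1,\xi_2\}$ is a $T_5$, and flatness gives $\tau=1$.

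Let $u\in\{p,q\}$. Over $\xi_1\eta_1$, the vertex $u$ is a twin of $\xi_2$ and of $\eta_0$. Apply Lemma~\ref{lem:five}(a) with $w=z$. If $[zu\xi]=0$, then $u$ remains a twin of $\xi_2$. Otherwise $[zu\eta]=0$, and $u$ remains a twin of $\eta_0$. Accordingly, $u$ can replace $\xi_2$ or $\eta_0$ in $S$. If $p$ and $q$ replace the same vertex, then $[pqz]\ne0$ by \eqref{eq:tt}, and we obtain a doubled $T_5$. So they replace different vertices.

The vertices $p,q,\xi,\eta$ form a $C_4$ in this order. The link of $z$ on them is a matching between $\{p,q\}$ and $\{\xi,\eta\}$, possibly together with $pq$. In this $5$-set $z$ is the unique vertex of least degree, so it is fixed. No orientation of $P_4$ has a non-trivial automorphism, so $[pqz]=0$. A non-trivial automorphism must then be an involution that exchanges the two arcs. The only involution of the $C_4$ is $(p\xi)(q\eta)$. So the arcs lie on $p\eta$ and $q\xi$.
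\end{proof}

For a vertex $u$ on an arc of $L$, let $u^*$ be a late $x_i$ if $u$ is the tail of some arc, and a late $y_i$ otherwise.

\begin{claim}\label{cl:out}
Let $u$ lie on an arc of $L$, with other end $v$.
\begin{itemize}
\item[(a)] If $g(u)\ne0$ and $[uu^*w]=[uu^*w']=0$, then $[uww']=[u^*ww']$.
\item[(b)] If $g(u)=0$, then $\{\xi,u,v,w,w'\}$ is not a bowtie containing the edge $uww'$.
\end{itemize}
\end{claim}

\begin{proof}
(a) The vertices $u,u^*$ are twins over a late pair $\xi\eta$ with another index. If the values differ, then Lemma~\ref{lem:pair} gives $[u^*ww']\ne0$ and $[\xi ww']=[\eta ww']=0$. This is impossible, since $u^*$ is late.

(b) Here $\tau=0$, so all vertices are ordinary. In such a bowtie, Claim~\ref{cl:ord} gives $g(w)=g(w')=0$. Adding $\eta$ then produces a kite.
\end{proof}

\begin{claim}\label{cl:comp}
Every component of $L$ is a vertex, an arc or a directed triangle.
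\end{claim}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:graphs}(a). If $u\to v\to w$, then $\tau=g(v)=1$. If $u,w$ are non-adjacent, they are twins over $\xi\eta$, and adding $v$ contradicts Lemma~\ref{lem:five}(a). If $u\to w$, then $\xi_2$ is the only vertex of degree $4$ in $\{u,v,w,\xi_1,\eta_1,\xi_2\}$, and its link is asymmetric.

Now consider an induced zigzag $x'\to y\leftarrow x\to y'$. By \eqref{eq:tt}, $x,x'$ are twins over $\xi y$, and $y,y'$ are twins over $\xi x$. By Lemma~\ref{lem:five}(a), $xx'y'$ and $yy'x'$ are edges, and the zigzag forms a $T_5$ with $\xi$. Add $\eta$. If $\tau=0$, then $\eta$ and $\xi$ are the only vertices of degrees $2$ and $5$, respectively, so all six vertices are fixed. If $\tau\ne0$, then $\xi,\eta$ are the only vertices of degree $7$. An automorphism therefore preserves the underlying path of the zigzag. This path is a flat set with two edges, so it cannot be reversed. In both cases the $6$-set is asymmetric.

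If some component is not a tournament, Lemma~\ref{lem:graphs}(a) gives non-adjacent $u,u'$ with the same neighbourhoods and a common neighbour $v$. They are twins over $\xi v$. Suppose that $[uu'w]\ne0$, and apply Lemma~\ref{lem:five}(a). We have $\xi\in N(u)$ if and only if $\xi\in N(u')$; for special $w$ this follows from Claim~\ref{cl:spec}. So $N(u),N(u')$ are $\{v\}$ and $\emptyset$ in some order, and $[\xi vw]=0$. But then Claim~\ref{cl:ord} or~\ref{cl:spec} gives $[uvw]=[u'vw]$, a contradiction.

So $u,u'$ are not linked. As they are not twins in $G$, they differ on some pair $ww'$. If $g(u)\ne0$, then Lemma~\ref{lem:pair} over $\xi\eta$ contradicts Claim~\ref{cl:out}(a). If $g(u)=0$, then Lemma~\ref{lem:pair} over $\xi v$ contradicts Claim~\ref{cl:out}(b). Thus all components are tournaments without transitive triangles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
Let $C$ be a component of $L$ with an arc $p\to q$, and let $u\in C$ and $z,w,w'\notin C$. We claim that
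\begin{equation}\label{eq:uniform}
[pqz]=g(z)\qquad\text{and}\qquad [uww']=[u^*ww'].
\end{equation}
The first equation follows from Claims~\ref{cl:ord} and~\ref{cl:spec}. When $g(u)\ne0$, these claims and Claim~\ref{cl:out}(a) give the second.

Let $g(u)=0$. Then $\tau=0$, $u=q$, and we must show that $[qww']=0$. If $w\to w'$, then Lemma~\ref{lem:five}(c) for the link of $\xi$ gives $[ww'q]=[pqw']=g(w')=0$. If $w,w'$ are non-adjacent, use Lemma~\ref{lem:five}(b) with $t=\xi$, and Claim~\ref{cl:out}(b). This proves \eqref{eq:uniform}.

If $C$ is a directed triangle, then rotating it is a finitary automorphism by \eqref{eq:uniform}. So all non-trivial components are arcs. Take two of them, $C$ and $C'$, and exchange them. For $u\in C$, $u'\in C'$ and $z\notin C\cup C'$, two applications of \eqref{eq:uniform} give $[uu'z]=[u^*u'^*z]$. Here $u^*,u'^*$ have different indices, and the order of these indices does not affect the value. So the exchange preserves such triples. It preserves all other triples directly by \eqref{eq:uniform} and Claim~\ref{cl:ord}. It is therefore a finitary automorphism, a contradiction.
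\end{proof}

A \emph{cut relation} has its vertices partitioned into a set $K$ of \emph{points} and a family of pairs, and its edges are exactly the triples formed by one of the pairs and a point.

\begin{lemma}\label{lem:cut}
$G$ is a cut relation.
\end{lemma}

\begin{proof}
For fixed $p,q$ we have $[pq\xi]=0$. Otherwise $\xi_1,\xi_2$ are twins over $pq$, and exactly one of them is a page of $a\eta_1$, contrary to Lemmas~\ref{lem:pair} and~\ref{lem:M}. Likewise $[pq\eta]=0$. Put $K=\{z:g(z)\ne0\}$, which contains $a$. Adding $\xi,\eta$ to a finite set thus adds only the edges $\xi\eta k$ with $k\in K$.

Let $kpq$ be an edge with $k\in K$. Lemma~\ref{lem:five}(c) for the link of $k$ on $\{p,q,\xi,\eta\}$ shows that $p,q\notin K$. Every $k'\in K$ is a page of $pq$, since otherwise $\{k,k',p,q,\xi,\eta\}$ is a kite. So the links of all vertices of $K$ have the same underlying graph $\Lambda$ on the complement of $K$.

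Fix $k\in K$. Let $S$ be a finite connected set of at least three vertices of $\Lambda$. In $S\cup\{k,\xi,\eta\}$ only $k$ is linked to all other vertices, so the link of $k$ on $S$ is symmetric. Hence Lemma~\ref{lem:graphs}(a) applies to the link of $k$.

Suppose that $u,u'$ are non-adjacent in $\Lambda$ and have a common neighbour $v$. They have the same neighbours and are twins over $kv$. If $[uu'w]\ne0$, then $w\notin K$. By Lemma~\ref{lem:five}(a), we may assume that $N(u)=\{v\}$ and $[kvw]=0$, and then $\{k,u,v,w,\xi,\eta\}$ is a kite. So $u,u'$ are not linked, and they differ on some pair $ww'$. By Lemma~\ref{lem:pair}, $\{k,v,u,w,w'\}$ is a bowtie. In particular $uw,uw'\notin\Lambda$, so $w,w'\notin K$. Adding $\xi,\eta$ gives a loose path. This contradiction shows that the components of $\Lambda$ are complete graphs with at most three vertices.

Consider an edge of $G$ that avoids $K$ and meets a non-trivial component of $\Lambda$. If it has exactly two vertices in some component, then it forms a kite with $k,\xi,\eta$. Suppose that it meets three components. Write it as $pww'$, where $p$ has a neighbour $q$ in $\Lambda$. By Lemma~\ref{lem:five}(b), $\{k,p,q,w,w'\}$ is a bowtie, and adding $\xi,\eta$ gives a loose path. So the edge lies inside one component.

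Since $G$ is connected, $\Lambda$ has no isolated vertex. A triangle of $\Lambda$ is directed in the link of every $k\in K$, so rotating it would be a finitary automorphism. Hence $\Lambda$ is a perfect matching.
\end{proof}

\subsection{Cut relations}

Each pair $pq$ of the cut relation $G$ splits $K$ into two \emph{sides} according to the sign of $[pqk]$. We call this unordered partition a \emph{cut}; one side may be empty. Since $G$ has no finitary automorphism, different pairs give different cuts, and any two points are separated by a cut. In particular, $K$ is infinite.

Take at least two points, and some pairs that induce distinct cuts on them. The resulting set is asymmetric unless a non-trivial permutation of these points preserves the family of cuts. So the following configurations do not occur. We list the smaller side of each cut.
\begin{itemize}
\item[(S1)] Five points, with cuts $\{1\},\{1,2\},\{2,3\},\{4\}$.
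\item[(S2)] Five points, with cuts $\{1,2\},\{2,3\},\{3,4\}$ and one cut $\{i\}$, where $i\le4$.
\item[(S3)] Seven points, with cuts $\{1\},\{2\},\{2,3\},\{4\},\{4,5\},\{4,5,6\}$.
\end{itemize}

By repeatedly splitting an infinite set of points, we find points $k_i$ and cuts $c_i$ such that $c_i$ separates $k_i$ from all $k_j$ with $j>i$. Call the sequence a \emph{ladder} if each $c_i$ separates $\{k_j:j\le i\}$ from $\{k_j:j>i\}$. Choose a ladder if one exists, and thin the sequence. Now $\xi$ denotes a late $k_i$.

Identify each cut with the side that avoids the late points, and call that side a \emph{block}. Let $\Gamma$ be the set of points that lie in all late $c_i$. Every other point lies in no late $c_i$. A permutation of points and blocks that preserves incidence and moves finitely many of them extends to $G$, so it must be the identity.

\medskip\noindent{\bf Case 1.} The sequence is a ladder.

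\smallskip
Suppose that a block contains $u\in\Gamma$ and $z\notin\Gamma$. On $\{u,\xi_1,\xi_2,\xi_3,z\}$ we then have the cuts $\{\xi_1,u\}$, $\{u,z\}$, $\{z,\xi_3\}$ and $\{z\}$, which is (S2). So every block lies inside $\Gamma$ or inside $K\setminus\Gamma$.

For either of these two sets, consider the incidence graph of its points and its non-empty blocks. An induced $P_6$ gives (S1) when we add two late points and a cut between them. An induced $P_4+K_2$ gives (S3) when we add four late points and three cuts between them. By Lemma~\ref{lem:graphs}(b), there is no induced $2K_2$. So the blocks inside $\Gamma$ are nested, and so are those inside $K\setminus\Gamma$.

It follows that every cut has a side comparable with $c_1$ under inclusion, and that all such sides form a chain. Being a cut relation with at least two points and with a side of this kind is a first-order property, so some $G_n$ has it. In $G_n$ the cuts are distinct and separate the points. Hence its non-trivial cuts are exactly those given by the proper initial segments of a linear order. Reversing this order gives an automorphism of $G_n$, a contradiction.

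\medskip\noindent{\bf Case 2.} There is no ladder.

\smallskip
Now $k_j\in c_i$ only for $j=i$. Let $B$ be the incidence graph of $K\setminus\Gamma$ and the blocks. By adding two late points and a late block containing one of them, we see from (S1) that $B$ has no induced $P_6$. Let $H_3$ be the incidence graph of $\{1\},\{1,2\},\{1,2,3\}$. In the same way, (S3) shows that $B$ cannot have an induced $H_3$ and an induced $P_4$ in different components. The absence of $P_6$ also gives the following:
\begin{equation}\label{eq:common}
\begin{gathered}
\text{if an induced $2K_2$ lies in one component of $B$,}\\
\text{then some vertex has a neighbour on each of its two edges.}
\end{gathered}
\end{equation}

Suppose that infinitely many edges $k_jc_j$ lie in the component of one of them, say $k_1c_1$. By \eqref{eq:common} and thinning, either for each $j>1$ a block $A_j$ contains $k_1$ and $k_j$, or for each $j>1$ a point $z_j\notin\Gamma$ lies in $c_1$ and $c_j$. In the first case we may assume that $k_i\notin A_j$ for $i>j$. As there is no ladder, Ramsey's theorem lets us assume this for $1<i<j$ as well. Then $c_2,k_2,A_2,k_1,A_3,k_3$ is an induced $P_6$. The second case is dual. So we may assume that the edges $k_ic_i$ lie in distinct components $B_i$.

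Next we show that, after thinning, every block of every $B_i$ contains $\Gamma$. First, we cannot have blocks $A_i$ and points $u_i\in A_i$ in $B_i$, together with points $z_i\in\Gamma$, for three indices $i$, such that
\begin{equation}\label{eq:co}
z_i\in A_j\quad\text{if and only if}\quad i\ne j .
\end{equation}
Indeed, call the indices $1,2,3$. On $\{\xi,u_1,u_2,z_1,z_3\}$, the blocks $A_1,A_2,A_3$ give the cuts $\{u_1,z_3\}$, $\{\xi,u_1\}$ and $\{z_1\}$. A late block avoiding $\xi$ gives $\{z_3,z_1\}$. This is (S2).

Suppose that infinitely many $c_i$ miss a point $z_i\in\Gamma$. After thinning, $z_i\in c_j$ for $j>i$. As there is no ladder, we may assume this for $j<i$ too, which gives \eqref{eq:co}. So we may assume that $\Gamma\subseteq c_i$ for all $i$.

Suppose that infinitely many $B_i$ have a block that does not contain $\Gamma$. By connectivity, each such $B_i$ has a point $u_i$ lying in a block $D_i\supseteq\Gamma$ and in a block $A_i$ that misses some $z_i\in\Gamma$. As \eqref{eq:co} is impossible, $z_i\notin A_j$ for some $i\ne j$. On $\{u_i,z_i,\xi_1,u_j,\xi_2\}$, the blocks $A_i,D_i,A_j$ and a late block give $\{u_i\}$, $\{u_i,z_i\}$, $\{u_j\}$ and $\{z_i,\xi_1\}$. This is (S1).

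We may therefore assume that all blocks of all $B_i$ contain $\Gamma$. Side-preserving automorphisms of the union of the $B_i$ then extend to $G$. So no two vertices on one side of $B_i$ have the same neighbours, and no two finite $B_i$ are isomorphic with sides preserved. Thus at most one $B_i$ is a single edge, and all the others contain an induced $P_4$. Hence none contains an induced $H_3$.

Suppose that $B_i$ has an induced $2K_2$. By Lemma~\ref{lem:graphs}(b), it has an induced $P_4+K_2$. By \eqref{eq:common}, some vertex has neighbours in both the $P_4$ and the $K_2$. If it has one neighbour in the $P_4$, we get an induced $P_6$. If it has two, we get an induced $H_3$. So the neighbourhoods on each side of $B_i$ are nested. Since they are distinct and there is no $H_3$, each $B_i$ is $K_2$ or $P_4$. Two of them are then isomorphic, a contradiction.

\medskip
Both cases are impossible, and Theorem~\ref{main1} follows. \qed

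\section{Infinite families}\label{sec:infinite}

\subsection{Proof of Theorem \ref{main3}}

It suffices to construct, for every $N$, a finite asymmetric $P$-relation with at least two vertices in which all sets of $2$ to $N$ vertices are symmetric. Such a relation contains a minimal asymmetric relation with more than $N$ vertices.

We specify each edge by one of its tuples. In each construction the edges have \emph{types} $i\in\mathbb Z_n$, where $n\ge3k$. A type is \emph{present} in a set $S$ if $S$ contains an edge of that type. Sets without edges are symmetric, so we consider only sets in which some type is present. The first two constructions break the rotational symmetry with one extra vertex, as in \cite{JN}.

\begin{lemma}\label{lem:fix}
Theorem~\ref{main3} holds if a non-identity element of $P$ has a fixed point.
\end{lemma}

\begin{proof}
Choose $\pi\in P\setminus\{1\}$ with the largest number $f$ of fixed points, so that $1\le f\le k-2$. Take vertices $v_i$ for $i\in\mathbb Z_n$. The edge $e_i$, of type $i$, has $v_{i-f},\dots,v_{i-1}$ in the positions fixed by $\pi$. Its other positions hold $v_i$ and $k-f-1$ new vertices. Add a second edge $e^*$ of type $0$, obtained from $e_0$ by replacing $v_0$ with a new vertex $x$.

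Only $e_0$ and $e^*$ share $k-1$ vertices, and $x$ has smaller degree than $v_0$. So an automorphism fixes $x$ and $v_0$ and preserves $e_0$. The $v_i$ are the vertices lying in more than one $e_j$, and two of them lie in exactly $f$ common edges $e_j$ if and only if they are consecutive. The automorphism therefore acts dihedrally on the $v_i$. It fixes $v_0$ and preserves $\{v_{-f},\dots,v_0\}$, so it fixes every $v_i$. On each $e_i$ it then acts as an element of $P$ with more than $f$ fixed points. Hence it is the identity.

Let $|S|<n/k$. Some type $i$ is present in $S$ while $i+1,\dots,i+f$ are absent. If $i=0$ and $S$ contains both $e_0$ and $e^*$, exchange $v_0$ and $x$. Otherwise apply $\pi$ to the only edge of type $i$ in $S$. The vertices it moves lie in no other edge of $S$, so this is an automorphism.
\end{proof}

We may now assume that $P$ is \emph{semiregular}, that is, only the identity has a fixed point.

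\begin{lemma}\label{lem:semi}
Theorem~\ref{main3} holds if $P$ is semiregular and has an element $\pi$ of prime order $p<k$.
\end{lemma}

\begin{proof}
Here $k\ge2p\ge4$. Fix a cycle $O$ of $\pi$ and a position $j\notin O$. Take disjoint ordered sets $Y_i$ and $Q_i$ of sizes $p$ and $k-p-1$. For each $y\in Y_{i+1}$, form an edge of type $i$ with $Y_i$ in the positions of $O$, the vertex $y$ in position $j$, and $Q_i$ in the other positions. Call $y$ its \emph{tip}. Add one more edge of type $0$, whose tip is a new vertex $x$.

Two edges have the same type exactly when they share $k-1$ vertices. Type $0$ is the only type with $p+1$ edges, and type $i+1$ is the only other type that meets the tips of type $i$. So an automorphism preserves every type and sends tips to tips. It thus maps the tuple of an edge to the tuple of an edge of the same type, rearranged by an element of $P$ that fixes $j$. This element is the identity. Hence all $Y_i$ and $Q_i$ are fixed pointwise, and the relation is asymmetric.

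Let $|S|<n$. Some type $i$ is present in $S$ while $i+1$ is absent. If $S$ contains two edges of type $i$, exchange their tips. If it contains only one, apply $\pi$ to that edge. This permutes $Y_i$, and hence permutes the edges of type $i-1$ in $S$. The other moved vertices lie in no further edge of $S$.
\end{proof}

If neither lemma applies, then $k$ is prime and $P$ is generated by a $k$-cycle. The hypothesis of Theorem~\ref{main3} then gives $k\ge7$. So the next lemma completes its proof, and with it the proof of Theorem~\ref{main2}.

\begin{lemma}\label{lem:prime}
For every prime $k\ge7$ there are infinitely many minimal asymmetric cyclic $k$-ary relations.
\end{lemma}

\begin{proof}
Take disjoint pairs $Y_i=\{y_i^0,y_i^1\}$ and $Z_i=\{z_i^0,z_i^1\}$, and ordered sets $Q_i$ of $k-6$ further vertices. For $\alpha,\beta\in\mathbb Z_2$, form the edge of type $i$
\[
e_i(\alpha,\beta)=\bigl(y_i^{\alpha},\,y_i^{\alpha+1},\,z_i^{\alpha},\,z_{i+1}^{\alpha+\beta},\,z_{i+1}^{\alpha+\beta+1},\,y_{i+1}^{\beta},\,Q_i\bigr).
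\]
For $i=0$, place $Q_0$ between the first two entries instead of at the end.

The vertices of the $Q_i$ have degree $4$ and all others have degree $6$. So an automorphism permutes the types, and it respects their cyclic adjacency. Only in type $0$ do both cyclic neighbours of $Q_i$ lie in all four edges of the type. Hence type $0$ and the pair $Y_0$ are preserved. It follows that every type and all pairs $Y_i,Z_i$ are preserved.

Let $s_i,t_i\in\mathbb Z_2$ record whether the automorphism flips $Y_i$ and $Z_i$, respectively. Since it preserves $Q_i$, it maps each $e_i(\alpha,\beta)$ to some $e_i(\alpha',\beta')$ without rotation. Comparing entries gives
\[
s_i=t_i\qquad\text{and}\qquad t_{i+1}=t_i+s_{i+1}
\]
for all $i$. So all $s_i$ and $t_i$ vanish, and the relation is asymmetric.

Every vertex lies in all four edges of some type. So in a proper subset $S$, some type $i$ is present while $i+1$ is absent. In particular, $Y_i\cup Z_{i+1}\subseteq S$. If $Z_i\subseteq S$, flip $Y_i$, $Z_i$ and $Z_{i+1}$. This changes $\alpha$ in type $i$ and $\beta$ in type $i-1$, so it is an automorphism of $S$. Otherwise type $i-1$ is absent. If now $Y_{i+1}\subseteq S$, flip $Y_{i+1}$ and $Z_{i+1}$, which changes $\beta$ in type $i$. In the remaining case $S$ has just one edge of type $i$. It meets no other edge of $S$, so we can rotate it. Thus the relation is minimal asymmetric for every $n\ge 3k$.
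\end{proof}

\subsection{Proof of Theorem \ref{main4}}

The automorphism group of a single edge acts freely on its $m$ tuples, so its order divides $d$. If $d=1$, every edge is asymmetric, and every minimal asymmetric relation is a single edge. If $k=m=3$, every edge is asymmetric or cyclic, and finiteness follows from Theorem~\ref{main1}.

In the remaining cases, let $p$ be the least prime factor of $d$. Then $p<k$, or $p=k\ge7$. Let $A$ be a set of orderings of $\{1,\dots,k\}$ that is a union of $m/p$ orbits of a $p$-cycle, and let $P$ be the automorphism group of $A$. Since $P$ contains this $p$-cycle, Theorem~\ref{main3} applies to it. Replace the tuples on each edge of a $P$-relation by the corresponding copy of $A$. This gives a relation of multiplicity $m$ with the same automorphisms on every vertex set. Hence there are infinitely many minimal asymmetric relations of multiplicity $m$. \qed

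\section{Concluding remarks}\label{sec:open}

\noindent{\bf 1.} Up to conjugacy, one permutation group is left undecided by Theorems~\ref{thm:SS}, \ref{main1} and~\ref{main3}: the cyclic group of order $5$ on five points. The construction in Lemma~\ref{lem:prime} uses six positions besides those of $Q_i$, so it does not reach this case.

\smallskip\noindent{\bf Problem 1.} Is the number of minimal asymmetric cyclic $5$-ary relations finite?

\bigskip\noindent{\bf 2.} Our proof of Theorem~\ref{main1} uses compactness and gives no explicit bound on the number of vertices.

\smallskip\noindent{\bf Problem 2.} List the minimal asymmetric cyclic ternary relations.

\bigskip\noindent{\bf 3.} Conjecture~1 of \cite{JN} asserts that every asymmetric oriented graph with at least two vertices stays asymmetric after deleting a suitable vertex. Our arguments rely on the symmetry of small subsets, so they do not decide that conjecture.

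\end{document}
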